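\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\ds{\displaystyle}

\begin{document}

\title{Resonance for the wave equation with monotone damping beyond the critical growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}. It has long been known that the wave equation with a coercive monotone damping term $g(u_t)$ and a bounded force has bounded energy, provided that $g$ grows at most like $|s|^{(N+2)/(N-2)}$. We prove that this condition cannot be removed. For strongly monotone $g$ with linear growth in one direction it is necessary as well as sufficient: whenever it fails, an arbitrarily small periodic force drives the energy of every solution to infinity. The same happens for some smooth odd $g$. On the other hand, for periodic forces the growth condition can be replaced by a condition of symmetry and superlinearity at infinity.

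\section{Introduction}

We study the behaviour for large time of the energy of solutions to the damped wave equation
\begin{equation}
\label{e1.1}
\left\{\begin{array}{l}
u_{tt}-\Delta u+g(u_t)=f\quad\mbox{in }(0,\infty)\times\Omega,\\
u=0\quad\mbox{on }(0,\infty)\times\partial\Omega,\\
u(0)=u_0\in H^1_0(\Omega),\quad u_t(0)=u_1\in L^2(\Omega).
\end{array}\right.
\end{equation}
Here $\Omega$ is a smooth bounded domain of $\R^N$, $N\ge3$, the function $g:\R\to\R$ is continuous and strongly monotone with $g(0)=0$, and the force $f$ is bounded in time with values in $L^2(\Omega)$. One speaks of {\em resonance} when the energy is unbounded.

The question whether damping prevents resonance goes back to G.~Prodi \cite{Pr1} and G.~Prouse \cite{Pro}. By a method of Prouse, later extended by M.~Biroli, A.~Haraux and others (see \cite{AP}, \cite{BH}, \cite{H1}), all solutions have bounded energy if
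\begin{equation}
\label{e1.2}
|g(s)|\le C\big(1+|s|^{\frac{N+2}{N-2}}\big),\quad s\in\R.
\end{equation}
The only role of \eqref{e1.2} is to bound $g(u_t)$ in $H^{-1}(\Omega)$ by the rate of dissipation. It is not needed for the Cauchy problem (see \cite{LS}, \cite{H1}), and what it excludes is {\em strong} friction. Many attempts have therefore been made to avoid it. Their history is told in the list of open problems \cite{H2}, where pure powers are proposed as a test case. The partial results recorded there require more of the force, for instance bounds in stronger norms or anti-periodicity. For periodic forces and power-like damping of any degree Prodi \cite{Pr2} constructed a generalized periodic solution, but the construction does not show that its time average has finite energy. We know of no earlier example of resonance with a continuous, strongly monotone $g$.

Our main result, Theorem \ref{t2.2} below, shows that \eqref{e1.2} can be neither removed nor weakened in this class. If $g$ grows linearly at $+\infty$ and \eqref{e1.2} fails, even along a single sequence, then there are arbitrarily small periodic forces, of any given period, for which the energy of {\em every} solution tends to infinity. For example,
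\begin{equation}
\label{e1.3}
g(s)=s-(s^-)^b,\qquad s^-=\max\{-s,0\},\quad b>1,
\end{equation}
admits resonance if and only if $b>(N+2)/(N-2)$. Theorem \ref{t2.3} gives a resonant example in which $g$ is smooth and odd. In the opposite direction, Theorem \ref{t2.4} excludes resonance for periodic forces, with no upper bound on $g$, when $g$ is superlinear at all large scales and has comparable behaviour at $\pm\infty$. It applies for instance to $g(s)=\sinh s$.

The mechanism behind \eqref{e1.3} is that of a ratchet. The force emits a rapidly oscillating spherical wave whose velocity consists of short positive pulses separated by long, slightly negative phases. As the wave converges, the negative phases reach the range where friction is strong, and the wave is absorbed. The time average of the friction is then a static force concentrated near the focus. When \eqref{e1.2} fails, this force can be made arbitrarily large in $H^{-1}(\Omega)$ at an arbitrarily small cost in $f$.

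The description of such waves by a transport equation, and their absorption at a focus by nonlinear damping, are known from the work of J.-L.~Joly, G.~M\'etivier and J.~Rauch \cite{JMR}. We use an intermittent profile and exploit the mean force left behind by the absorption. The proof of Theorem \ref{t2.4} rests on Prodi's splitting into mean and oscillating parts \cite{Pr2}, on a local energy estimate, and on an inequality of Muckenhoupt and Wheeden \cite{MW}. There the friction is only integrable, and we handle it by Fenchel's identity together with Jensen's inequality for a smoothing kernel, as is done for porous media equations in \cite[Lemma 3.1]{BDR}.

\subsection{Notations}

The norm and scalar product of $L^2(\Omega)$ are written $|\cdot|_2$ and $(\cdot,\cdot)$, and $\langle\cdot,\cdot\rangle$ is the duality between $H^{-1}(\Omega)$ and $H^1_0(\Omega)$. We set
$$
\square u=u_{tt}-\Delta u,\qquad E_u(t)=\frac12\,|u_t(t)|_2^2+\frac12\,|\nabla u(t)|^2_2,
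$$
and we give $\mathcal H=H^1_0(\Omega)\times L^2(\Omega)$ the corresponding Hilbert norm. For an open ball $B$ and $\nu\in L^1(B)$ let
$$
|\nu|_{-1,B}=\sup\Big\{\int_B\nu\psi\,dx:\ \psi\in C_c^\infty(B),\ \int_B|\nabla\psi|^2dx\le1\Big\}.
$$
For a $T$-periodic function $z$ we write $\bar z=\frac1T\int_0^Tz\,dt$, and $Q_T=(0,T)\times\Omega$. The friction opposing a negative velocity is denoted by
$$
\gamma(s)=-g(-s),\quad s\ge0.
$$
Finally $j(s)=\int_0^sg(\sigma)d\sigma$, and $j^*$ is the convex conjugate of $j$. Both are nonnegative, and
\begin{equation}
\label{e1.4}
ys\le j(s)+j^*(y),\qquad g(s)s=j(s)+j^*(g(s)),\qquad s,y\in\R.
\end{equation}

We shall use the theorem of Brezis and Browder \cite{BB}: if $\xi\in L^1(\Omega)\cap H^{-1}(\Omega)$, $z\in H^1_0(\Omega)$, and $\xi z$ is bounded on one side by an integrable function, then $\xi z\in L^1(\Omega)$ and $\langle\xi,z\rangle=\int_\Omega\xi z\,dx$.

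\section{The main results}

\subsection{Hypotheses}

Hypothesis $(H_1)$ is assumed throughout. Hypotheses $(H_2)$ and $(H_3)$ describe two different classes of damping.\bigskip

\noindent$(H_1)$ {\it $g:\R\to\R$ is continuous, $g(0)=0$, and $s\mapsto g(s)-\alpha s$ is nondecreasing for some $\alpha>0$.}\bigskip

\noindent$(H_2)$ {\it There is $C>0$ such that $g(s)\le C(1+s)$ for all $s\ge0$.}\bigskip

\noindent$(H_3)$ {\it There are $s_0>0$ and $\kappa>\ell>1$ such that $|g(\sigma)|\ge\kappa|g(s)|$ for all $s,\sigma\in\R$ with $|s|\ge s_0$ and $|\sigma|\ge\ell|s|$.}\bigskip

Under $(H_1)$ the operator $\mathcal A(u,v)=(-v,-\Delta u+g(v))$, with domain
$$
D(\mathcal A)=\{(u,v)\in H^1_0(\Omega)^2:\ g(v)\in L^1(\Omega),\ -\Delta u+g(v)\in L^2(\Omega)\},
$$
is maximal monotone in $\mathcal H$ (see \cite{H1}). We adopt the usual notion of solution.

\begin{Definition}
\label{d2.1}
Let $f\in L^1_{loc}([0,\infty);L^2(\Omega))$. A strong solution of \eqref{e1.1} is a function $u$ such that $(u,u_t):[0,\infty)\to\mathcal H$ is locally absolutely continuous and, for a.e. $t$, belongs to $D(\mathcal A)$ and satisfies the equation. A solution is a function $u$ such that $(u,u_t)$ is a locally uniform limit in $\mathcal H$ of strong solutions whose forces converge to $f$ in $L^1_{loc}([0,\infty);L^2(\Omega))$.
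\end{Definition}

We recall the standard facts (see \cite{Br}, \cite{H1}). For every $(u_0,u_1)\in\mathcal H$ there is exactly one solution. For it $g(u_t)$ and $g(u_t)u_t$ are integrable on each $Q_T$, and the equation holds in the sense of distributions. Two solutions $u,\hat u$ with forces $f,\hat f$ satisfy, for $0\le s\le t$,
$$
E_{u-\hat u}(t)+\int_s^t\!\!\int_\Omega(g(u_t)-g(\hat u_t))(u_t-\hat u_t)\le E_{u-\hat u}(s)+\int_s^t(f-\hat f,u_t-\hat u_t).
$$
By $(H_1)$ and Young's inequality this gives
\begin{equation}
\label{e2.1}
\begin{array}{l}
\ds E_{u-\hat u}(t)+\frac12\int_s^t\!\!\int_\Omega(g(u_t)-g(\hat u_t))(u_t-\hat u_t)\\[3mm]
\ds\qquad\le E_{u-\hat u}(s)+\frac1{2\alpha}\int_s^t|f-\hat f|_2^2.
\end{array}
\end{equation}
In particular, if $f\in L^\infty(0,\infty;L^2(\Omega))$ and $c_0=\frac1{2\alpha}\,{\rm ess\,sup}_t|f(t)|^2_2$, then
\begin{equation}
\label{e2.2}
E_u(t)+\frac12\int_s^t\!\!\int_\Omega g(u_t)u_t\le E_u(s)+c_0(t-s).
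\end{equation}

We call $g$ {\em resonant} in $\Omega$ if for all $T>0$ and $\varepsilon>0$ there is a $T$-periodic $f\in C(\R;L^2(\Omega))$, with $\max_t|f(t)|_2\le\varepsilon$, such that
\begin{equation}
\label{e2.3}
\lim_{t\to\infty}E_u(t)=+\infty\quad\mbox{for every solution $u$ of \eqref{e1.1}}.
\end{equation}
The following is our main result.

\begin{Theorem}
\label{t2.2}
Assume $(H_1)$ and $(H_2)$. If \eqref{e1.2} holds, then every solution has bounded energy, for every $f\in L^\infty(0,\infty;L^2(\Omega))$. If \eqref{e1.2} does not hold, then $g$ is resonant in $\Omega$.
\end{Theorem}

The first assertion is the classical one and does not need $(H_2)$. The next two theorems concern damping which is symmetric, exactly or approximately.

\begin{Theorem}
\label{t2.3}
For each $N\ge3$ there is an odd function $g\in C^\infty(\R)$, with $g'\ge1$, which is resonant in every smooth bounded domain of $\R^N$.
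\end{Theorem}

\begin{Theorem}
\label{t2.4}
Assume $(H_1)$ and $(H_3)$, and let $f\in L^\infty(\R;L^2(\Omega))$ be periodic. Then every solution of \eqref{e1.1} has bounded energy.
\end{Theorem}

Theorems \ref{t2.2} and \ref{t2.3} will be deduced, in Sections 4 and 5, from a criterion in which time does not appear. A triple $(M,\varphi,w)$ is {\em admissible} in a ball $B$ if $0\le M\in C_c^\infty(B)$, if $\varphi$ is smooth with $|\nabla\varphi|=1$ near the support of $M$, and if $0<w\le1/2$. Its residual and its cost are
\begin{equation}
\label{e2.4}
\begin{array}{l}
\mathcal R=2\nabla\varphi\cdot\nabla M+M\Delta\varphi-w\gamma(M),\\[2mm]
\ds\mathcal C(M,\varphi,w)=\frac1w\int_B\mathcal R^2dx+w\int_Bg(M/w)^2dx.
\end{array}
\end{equation}

\begin{Theorem}
\label{t2.5}
Assume $(H_1)$. Suppose that, for all large $k\in\N$, there are pairwise disjoint balls $B_k\subset\Omega$ and triples $(M_k,\varphi_k,w_k)$, admissible in $B_k$, such that
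\begin{equation}
\label{e2.5}
\mathcal C(M_k,\varphi_k,w_k)\le4^{-k},\qquad|\gamma(M_k)|_{-1,B_k}\ge k.
\end{equation}
Then $g$ is resonant in $\Omega$.
\end{Theorem}

We prove this criterion first, in Section 3. Theorem \ref{t2.4} is proved in Section 6.

\begin{Remark}
\em Resonance does not depend monotonically on the damping. For $b>(N+2)/(N-2)$ the three functions
$$
s,\qquad s-(s^-)^b,\qquad s+|s|^{b-1}s
$$
have increasing absolute values and increasing derivatives. The second is resonant. The first and the third are not, by Theorems \ref{t2.2} and \ref{t2.4}. Note also that when \eqref{e2.3} holds there is no periodic solution of finite energy.
\end{Remark}

\begin{Remark}
\em These results answer in the negative the question whether \eqref{e1.2} can be dropped for monotone damping. They do not characterize all resonant $g$. Nor do we treat the particular case of a pure power with a non-periodic force, which is the one formulated in \cite{H2}.
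\end{Remark}

\section{Proof of Theorem \ref{t2.5}}

Fix $T>0$ and $\varepsilon>0$.

\subsection{Travelling pulses}

\begin{Lemma}
\label{l3.1}
Let $(M,\varphi,w)$ be admissible in a ball $B\subset\Omega$, with $\mathcal C(M,\varphi,w)\le\theta^2$ for some $\theta>0$. There are $T$-periodic functions
$$
v\in C(\R;H^1_0(\Omega))\cap C^1(\R;L^2(\Omega)),\qquad F\in C(\R;L^2(\Omega)),
$$
vanishing outside $B$, such that $v_t$ is bounded, $\bar v=0$, $\max_t|F(t)|_2\le2\theta$, and
\begin{equation}
\label{e3.1}
\square v+g(v_t)=F-(1-w)\gamma(M)
\end{equation}
in the sense of distributions.
\end{Lemma}

{\bf Proof}. Let $\chi$ be the $1$-periodic function equal to $1$ on $[0,w)$ and to $0$ on $[w,1)$. Let $h$ be the $1$-periodic Lipschitz function with mean zero and $h'=\chi-w$. For $\tau=T/n$, $n\in\N$, set
$$
v(t,x)=\frac\tau w\,M(x)\,h\Big(\frac{t+\varphi(x)}\tau\Big).
$$
In what follows $h,h',\chi$ are evaluated at $(t+\varphi)/\tau$. The velocity $v_t=Mh'/w$ equals $(1-w)M/w$ where $\chi=1$ and $-M$ where $\chi=0$. Hence
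\begin{equation}
\label{e3.2}
g(v_t)=\chi\,g\big((1-w)M/w\big)-(1-\chi)\gamma(M).
\end{equation}
Since $|\nabla\varphi|=1$, the terms with $h''$ cancel in $\square v$, and
\begin{equation}
\label{e3.3}
\begin{array}{lll}
\square v&=&\ds-\frac1w\,(2\nabla\varphi\cdot\nabla M+M\Delta\varphi)\,h'-\frac\tau w\,h\,\Delta M\\[3mm]
&=&\ds-\Big(\gamma(M)+\frac{\mathcal R}w\Big)(\chi-w)-\frac\tau w\,h\,\Delta M.
\end{array}
\end{equation}
(The first equality is clear for a smooth profile, and follows for $h$ by mollification.) Adding \eqref{e3.2} and \eqref{e3.3} we obtain \eqref{e3.1} with
$$
F=-\frac{\mathcal R}w\,(\chi-w)+\chi\,g\big((1-w)M/w\big)-\frac\tau w\,h\,\Delta M.
$$
The level sets of $\varphi$ meet the support of $M$ in null sets. So the asserted continuity of $v$ and $F$ follows by dominated convergence.

If $a\in L^1(B)$ vanishes outside the support of $M$ and $P$ is bounded and $1$-periodic, then
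$$
\lim_{\tau\to0}\int_Ba(x)P\Big(\frac{t+\varphi(x)}\tau\Big)dx=\int_Ba\,dx\int_0^1P\,ds\quad\mbox{uniformly in }t.
$$
Indeed, the coarea formula reduces this to the case of one variable, where it is clear for step functions and follows in general by density. We apply it to $P=(\chi-w)^2$ and $P=\chi$, whose means are $w(1-w)$ and $w$. This gives
$$
\limsup_{\tau\to0}\max_t|F(t)|_2\le\Big(\frac1w\int_B\mathcal R^2\Big)^{1/2}+\Big(w\int_Bg(M/w)^2\Big)^{1/2}\le\sqrt2\,\theta.
$$
It remains to take $n$ large. $\Box$\bigskip

Let $v_k,F_k$ be given by Lemma \ref{l3.1} for the triples in \eqref{e2.5}, with $\theta=2^{-k}$. Put $\nu_k=(1-w_k)\gamma(M_k)$, so that
\begin{equation}
\label{e3.4}
|\nu_k|_{-1,B_k}\ge k/2.
\end{equation}
For $k_0$ large the force
$$
f=\sum_{k\ge k_0}F_k
$$
is $T$-periodic and continuous with values in $L^2(\Omega)$, and $\max_t|f(t)|_2\le\varepsilon$. We shall prove \eqref{e2.3} for this $f$.

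For $n\ge k_0$ let $\phi_n\in H^1_0(\Omega)$ solve $-\Delta\phi_n=\sum_{k=k_0}^n\nu_k$, and set
$$
U_n=\phi_n+\sum_{k=k_0}^nv_k,\qquad f_n=\sum_{k=k_0}^nF_k.
$$
Since the balls are disjoint and $g(0)=0$, \eqref{e3.1} yields $\square U_n+g(\partial_tU_n)=f_n$. Moreover $U_n$ is a solution in the sense of Definition \ref{d2.1}. Indeed, its mollification in time $U_n^\delta$ is a strong solution with force
$$
f_n^\delta+g(\partial_tU_n^\delta)-(g(\partial_tU_n))^\delta.
$$
Because $\partial_tU_n$ is bounded, this force tends to $f_n$ in $L^2_{loc}(\R;L^2(\Omega))$ as $\delta\to0$.

\subsection{Behaviour for $t\to\infty$}

Let $u$ be a solution with force $f$. Suppose, by contradiction, that $E_u(t_i)\le K$ along a sequence $t_i\to\infty$. By \eqref{e2.2},
\begin{equation}
\label{e3.5}
E_u(t_i+s)\le K+c_0s,\quad s\ge0.
\end{equation}
Fix $k\ge k_0$ and $\psi\in C_c^\infty(B_k)$ with $|\nabla\psi|_2\le1$. For $L$ a positive multiple of $T$ let $I_i=(t_i,t_i+L)$. We estimate in two ways the quantity
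$$
a_i(L)=\frac1L\int_{I_i}(\nabla u(t),\nabla\psi)\,dt=-\frac1L\int_{I_i}(u(t),\Delta\psi)\,dt.
$$

First, $u(\cdot+T)$ is a solution with the same force. By \eqref{e2.1} and $(H_1)$, the function $z=u(\cdot+T)-u$ satisfies $\int_0^\infty|z_t|_2^2dt<\infty$. Hence $z(t_i+s)-z(t_i)\to0$ in $L^2(\Omega)$, locally uniformly in $s\ge0$. For each fixed $n\in\N$ it follows that
$$
u(t_i+nT)-u(t_i)=nz(t_i)+o(1)\quad\mbox{in }L^2(\Omega),\quad i\to\infty.
$$
By \eqref{e3.5} and Poincar\'e's inequality the left hand side has norm at most $C\sqrt n$, with $C$ independent of $i$ and $n$. Since $n$ is arbitrary, $z(t_i)\to0$. Consequently $u(t_i+s+nT)-u(t_i+s)\to0$ in $L^2(\Omega)$, uniformly in $s\in[0,T]$, for each $n$. Thus $a_i(L)-a_i(T)\to0$, and \eqref{e3.5} gives
\begin{equation}
\label{e3.6}
\limsup_{i\to\infty}a_i(L)\le\sqrt{2(K+c_0T)}\quad\mbox{for every }L.
\end{equation}

Next we compare $u$ with $U_n$, $n\ge k$. On $B_k$ we have $\partial_tU_n=\partial_tv_k$. Setting
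$$
e=g(u_t)-g(\partial_tv_k),\qquad d=e\,(u_t-\partial_tv_k)\ge0,
$$
we obtain from \eqref{e2.1}
$$
\frac1L\int_{I_i}\int_{B_k}d\le\frac4L\Big(K+\max_tE_{U_n}(t)\Big)+\frac1\alpha\max_t|f(t)-f_n(t)|^2_2.
$$
The left hand side does not depend on $n$. Letting first $L\to\infty$ and then $n\to\infty$, we see that it tends to zero as $L\to\infty$, uniformly in $i$.

Since $\partial_tv_k$ is bounded and $g$ is continuous, for every $\theta>0$ there is $\theta'>0$ such that $|e|\le\theta$ wherever $|u_t-\partial_tv_k|\le\theta'$. So $|e|\le\theta+d/\theta'$ everywhere, and therefore
\begin{equation}
\label{e3.7}
\lim_{L\to\infty}\sup_i\frac1L\int_{I_i}\int_{B_k}|e|=0.
\end{equation}
On $B_k$ we have $f=F_k$, so that $\square(u-v_k)+e=\nu_k$ there by \eqref{e3.1}. We test this equation with $\psi$ and average over $I_i$. As $v_k$ is periodic with mean zero, the result is
$$
a_i(L)=\int_{B_k}\nu_k\psi\,dx-\frac1L\int_{I_i}\int_{B_k}e\,\psi-\frac1L\,\big(u_t(t_i+L)-u_t(t_i),\psi\big).
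$$
By \eqref{e3.5} the last term is $O(L^{-1/2})$, uniformly in $i$. Together with \eqref{e3.6} and \eqref{e3.7} this yields
$$
\int_{B_k}\nu_k\psi\,dx\le\sqrt{2(K+c_0T)}.
$$
Since $k$ and $\psi$ are arbitrary, this contradicts \eqref{e3.4}. Theorem \ref{t2.5} is proved. $\Box$

\section{Proof of Theorem \ref{t2.2}}

\subsection{The case where \eqref{e1.2} holds}

We recall the classical argument, which uses only $(H_1)$ and \eqref{e1.2}. Let $D(t)=\int_\Omega g(u_t)u_t\,dx\ge\alpha|u_t|_2^2$. By \eqref{e1.2} we have $|g(s)|^{2N/(N+2)}\le C(1+g(s)s)$. So Sobolev's inequality gives $\|g(u_t)\|_{H^{-1}(\Omega)}\le C(1+D)$.

Suppose that $E_u(t+L)\ge E_u(t)=:E$ for some $t\ge0$ and $L>0$. By \eqref{e2.2}, $\int_t^{t+L}D\le2c_0L$, and $|E_u(s)-E|\le c_0L$ on $[t,t+L]$. Multiplying the equation by $u$ we get
$$
2\int_t^{t+L}E_u=2\int_t^{t+L}|u_t|^2_2-\Big[(u_t,u)\Big]_t^{t+L}+\int_t^{t+L}\langle f-g(u_t),u\rangle,
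$$
whence
$$
2L(E-c_0L)\le CL+C_\Omega(E+c_0L)+CL\sqrt{E+c_0L},
$$
where $C_\Omega$ depends only on $\Omega$. For $L=C_\Omega$ this forces $E\le C_1$, with $C_1$ independent of $t$. Hence $E_u(t+L)\le\max\{E_u(t),C_1+c_0L\}$ for all $t$, and $E_u$ is bounded.

\subsection{The case where \eqref{e1.2} fails}

By $(H_2)$ there is a sequence $s_i\to\infty$ such that
\begin{equation}
\label{e4.1}
\gamma(s_i)\,s_i^{-\frac{N+2}{N-2}}\to\infty.
\end{equation}
Since $\Omega$ contains infinitely many disjoint balls, by Theorem \ref{t2.5} it suffices to prove the following.

\begin{Lemma}
\label{l4.1}
Assume $(H_1)$, $(H_2)$ and \eqref{e4.1}. For every ball $B$ and all $\theta,A>0$ there is a triple, admissible in $B$, with $\mathcal C(M,\varphi,w)<\theta$ and $|\gamma(M)|_{-1,B}>A$.
\end{Lemma}

{\bf Proof}. We may assume $B=B(0,R)$. We take $\varphi=\rho=|x|$ and $M=M(\rho)$, and we write $m=(N-1)/2\ge1$. Then
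$$
\mathcal R=2M'+\frac{N-1}\rho\,M-w\gamma(M).
$$
Below, $C$ and $c$ are positive constants depending only on $N$, $R$ and $g$.\medskip

{\it Step 1. The parameters.} Fix $\delta>0$, and let $s$ be a term of the sequence $(s_i)$. Define $r$ and $w$ by
\begin{equation}
\label{e4.2}
r^N=\frac{(N-1)\delta^2}{4s\gamma(s)},\qquad w=\frac{4s^2r^{N-1}}{\delta^2}.
\end{equation}
Then
\begin{equation}
\label{e4.3}
r=\frac{(N-1)s}{w\gamma(s)},\qquad s\,r^m=\frac{\delta\sqrt w}2,\qquad\frac rw=c_\delta\Big(\gamma(s)\,s^{-\frac{N+2}{N-2}}\Big)^{\frac{N-2}N},
\end{equation}
where $c_\delta>0$ depends only on $\delta$ and $N$. As $s\to\infty$ along the sequence we have $r\to0$, and by \eqref{e4.1}
\begin{equation}
\label{e4.4}
r/w\to\infty,\qquad w\to0.
\end{equation}
Put $y_0=\delta\sqrt w$. We take $s$ so large that $r<R/2$, $w\le1/2$ and $(R/2)^{-m}y_0\le1<s$.\medskip

{\it Step 2. The transport equation.} Extend $\gamma$ by zero to negative arguments. By Peano's theorem we may solve, towards decreasing $\rho$,
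\begin{equation}
\label{e4.5}
2y'=w\rho^m\gamma(\rho^{-m}y),\qquad y(R/2)=y_0.
\end{equation}
Any solution is nondecreasing. It cannot take negative values, because $y'=0$ where $y<0$. So there is a solution on all of $(0,R/2]$, with $0\le y\le y_0$. The function $M_0=\rho^{-m}y$ satisfies
\begin{equation}
\label{e4.6}
2M_0'=w\gamma(M_0)-\frac{N-1}\rho\,M_0.
\end{equation}
For $\sigma>1$ put $\rho_\sigma=(N-1)\sigma/(w\gamma(\sigma))$. We claim that
\begin{equation}
\label{e4.7}
M_0(\rho_\sigma)\le\sigma\quad\mbox{if }\rho_\sigma<R/2.
\end{equation}
Otherwise, as $M_0(R/2)\le1$, there would be a largest $\rho\in(\rho_\sigma,R/2)$ with $M_0(\rho)=\sigma$, and at this point $M_0'\le0$. But \eqref{e4.6} gives $2M_0'(\rho)=w\gamma(\sigma)(1-\rho_\sigma/\rho)>0$. This proves the claim. By \eqref{e4.3} we have $\rho_s=r$, and so
\begin{equation}
\label{e4.8}
y(r)\le s\,r^m=y_0/2.
\end{equation}

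{\it Step 3. Cut-off.} Keeping $s,r,w$ fixed, let $\sigma$ be a much later term of $(s_i)$, such that $\rho_\sigma<r$. Define a Lipschitz function $M\ge0$ as follows. It equals $M_0$ on $[\rho_\sigma,R/2]$, it vanishes outside $(\rho_\sigma/2,3R/4)$, and it is affine on the two remaining intervals. By \eqref{e4.6}, $\mathcal R$ vanishes except on these two intervals.

On the inner one, \eqref{e4.7} gives
$$
|\mathcal R|\le C\sigma/\rho_\sigma+w\gamma(\sigma)\le C\sigma/\rho_\sigma.
$$
Its contribution to $w^{-1}\int_B\mathcal R^2$ is thus at most
$$
\frac Cw\,\sigma^2\rho_\sigma^{N-2}\le\frac C{w^{N-1}}\,\frac{\sigma^N}{\gamma(\sigma)^{N-2}}.
$$
By \eqref{e4.1} this tends to zero as $\sigma\to\infty$ along the sequence. We choose $\sigma$ so that it is at most $\delta^2$.

On the outer interval $|\mathcal R|\le Cy_0+w\gamma(1)$, which contributes at most $C(\delta^2+w)$. Finally $M\le Cy_0\rho^{-m}$ everywhere, so $(H_2)$ gives
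$$
w\int_Bg(M/w)^2dx\le Cw+\frac Cw\int_0^RM^2\rho^{N-1}d\rho\le C(w+\delta^2).
$$
Altogether
\begin{equation}
\label{e4.9}
\mathcal C(M,\varphi,w)\le C(\delta^2+w).
\end{equation}

{\it Step 4. The mean friction.} Let $\psi=\max\{\rho,r\}^{-m}-R^{-m}\in H^1_0(B)$. Then $\psi\ge0$ in $B$, and $\psi\ge\rho^{-m}/2$ for $r\le\rho\le R/2$. Moreover
$$
\int_B|\nabla\psi|^2dx\le C\int_r^R\rho^{-2}d\rho\le\frac Cr.
$$
On the other hand, by \eqref{e4.5} and \eqref{e4.8},
$$
\int_B\gamma(M)\psi\,dx\ge c\int_r^{R/2}\gamma(M_0)\rho^md\rho=\frac{2c}w\,(y_0-y(r))\ge\frac{c\,\delta}{\sqrt w}.
$$
Since $\gamma(M)$ is bounded and $C^\infty_c(B)$ is dense in $H^1_0(B)$, it follows that
\begin{equation}
\label{e4.10}
|\gamma(M)|_{-1,B}\ge c\,\delta\sqrt{r/w}.
\end{equation}

We now choose first $\delta$ small and then $s$ large. By \eqref{e4.4}, \eqref{e4.9} and \eqref{e4.10}, both inequalities of the lemma hold for the Lipschitz function $M$. Its mollifications are nonnegative and smooth, they are supported in a fixed compact subset of $B\setminus\{0\}$, and they converge to $M$ uniformly and in $H^1(B)$. So the two strict inequalities hold also for a suitable mollification. This proves the lemma, and with it Theorem \ref{t2.2}. $\Box$

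\section{Proof of Theorem \ref{t2.3}}

Here we use plane waves confined to thin tubes. Let $S\in C^\infty(\R)$ be nondecreasing, with $S=0$ on $(-\infty,0]$ and $S=1$ on $[1,\infty)$. We shall choose numbers $G_0=1$ and $G_k\ge4G_{k-1}$, $k\ge1$, and let $g$ be the odd function with
$$
g(s)=s+\sum_{k\ge1}G_k\,S(s-G_{k-1}),\quad s\ge0.
$$
Whatever the choice, $g$ is smooth, $g'\ge1$, $\gamma=g$ on $[0,\infty)$, and
\begin{equation}
\label{e5.1}
g(2G_{k-1})\ge G_k,\qquad g(s)\le3G_k\quad\mbox{for }0\le s\le G_k.
\end{equation}

Suppose that $G_{k-1}$ has been chosen. Let $R=2^{-k}$ and $B=B(0,R)$, and write $x=(x_1,x')$. Fix $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. For $0<r<R/4$ the triple
$$
M=2G_{k-1}\,\zeta(4x_1/R)\,\zeta(|x'|/r),\qquad\varphi=x_1,\qquad w=2G_{k-1}/G_k
$$
is admissible in $B$. We have $M\le M/w\le G_k$. So by \eqref{e5.1}
$$
|\mathcal R|=|2\partial_1M-w\gamma(M)|\le CG_{k-1}/R,\qquad g(M/w)\le3G_k.
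$$
It follows that $\mathcal C(M,\varphi,w)\le C_kG_kr^{N-1}$, where $C_k$ is independent of $G_k$ and $r$. We put $\delta_k=4^{-k}/C_k$ and tie $r$ to $G_k$ by
$$
G_kr^{N-1}=\delta_k.
$$
This gives the first inequality in \eqref{e2.5}.

The segment $\Sigma=\{|x_1|\le R/4,\ x'=0\}$ has zero capacity, because $N\ge3$. So for any $\Theta>0$ there is $0\le\psi\in C_c^\infty(B)$ with $\int_B|\nabla\psi|^2\le1$ and $\psi\ge\Theta$ in a neighbourhood of $\Sigma$. If $G_k$ is large enough, then $r<R/4$ and this neighbourhood contains the tube $\{|x_1|\le R/4,\ |x'|\le r\}$. On the tube $\gamma(M)\ge G_k$ by \eqref{e5.1}. Therefore
$$
|\gamma(M)|_{-1,B}\ge c_N\,\Theta\,R\,G_kr^{N-1}=c_N\,\Theta\,R\,\delta_k.
$$
Choosing first $\Theta$ and then $G_k$, we obtain the second inequality in \eqref{e2.5}. Only \eqref{e5.1} has been used, so the later choices do not affect these estimates.

The function $g$ does not depend on $\Omega$. Every domain contains disjoint translates of the balls $B(0,2^{-k})$ for all large $k$, and so Theorem \ref{t2.5} applies. $\Box$

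\section{Proof of Theorem \ref{t2.4}}

Let $T$ be a period of $f$. Let $\beta(s)=g(s)-\alpha s$, and for $\lambda>0$ set
$$
g_\lambda(s)=\alpha s+\beta\big((1+\lambda\beta)^{-1}s\big).
$$
The second term is the Yosida approximation of $\beta$. Thus $g_\lambda$ is Lipschitz, satisfies $(H_1)$ and $|g_\lambda|\le|g|$, and converges to $g$ locally uniformly.

Consider \eqref{e1.1} with $g_\lambda$ in place of $g$. Its period map is nonexpansive in $\mathcal H$ by \eqref{e2.1}, and has bounded orbits by Section 4.1. A nonexpansive map of a Hilbert space with a bounded orbit has a fixed point \cite{BP}. So there is a $T$-periodic solution $U_\lambda$. The functions $v_\lambda=U_\lambda-\bar U_\lambda$ and $\eta_\lambda=g_\lambda(\partial_tv_\lambda)$ satisfy
\begin{equation}
\label{e6.1}
\square v_\lambda=f-\eta_\lambda-(\bar f-\bar\eta_\lambda).
\end{equation}

\subsection{A-priori estimates}

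The right hand side of \eqref{e6.1} is in $L^2(Q_T)$, so the following multiplications are justified by mollification in time. Multiply by $\omega\,\partial_tv_\lambda$, where $\omega\in C^1(\overline\Omega)$. By periodicity,
\begin{equation}
\label{e6.2}
\int_{Q_T}\omega\,\eta_\lambda\,\partial_tv_\lambda=\int_{Q_T}(\omega f-\nabla\omega\cdot\nabla v_\lambda)\,\partial_tv_\lambda.
\end{equation}
For $\omega=1$ this gives, with $C$ independent of $\lambda$,
\begin{equation}
\label{e6.3}
\alpha\int_{Q_T}|\partial_tv_\lambda|^2\le\int_{Q_T}\eta_\lambda\,\partial_tv_\lambda\le C.
\end{equation}
The same computation for $v_\lambda(\cdot+h)-v_\lambda$ gives
\begin{equation}
\label{e6.4}
\alpha\,\|\partial_tv_\lambda(\cdot+h)-\partial_tv_\lambda\|_{L^2(Q_T)}\le\|f(\cdot+h)-f\|_{L^2(Q_T)}.
\end{equation}

For a.e. $x$ the function $v_\lambda(\cdot,x)$ is periodic with mean zero. Hence
$$
\max_t|v_\lambda|\le\int_0^T(\partial_tv_\lambda)^+dt=\int_0^T(\partial_tv_\lambda)^-dt.
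$$
For either sign, $\eta_\lambda^\pm$ is a nondecreasing function of $(\partial_tv_\lambda)^\pm$. So Chebyshev's integral inequality yields
$$
\int_0^T|\eta_\lambda v_\lambda|\,dt\le\sum_\pm\int_0^T\eta_\lambda^\pm dt\int_0^T(\partial_tv_\lambda)^\pm dt\le T\int_0^T\eta_\lambda\,\partial_tv_\lambda\,dt.
$$
Multiplying \eqref{e6.1} by $v_\lambda$ we get
$$
\int_{Q_T}|\nabla v_\lambda|^2=\int_{Q_T}\big(|\partial_tv_\lambda|^2+(f-\eta_\lambda)v_\lambda\big).
$$
By \eqref{e6.3}, the preceding bound and Poincar\'e's inequality, $v_\lambda$ is bounded in $H^1(Q_T)$.

\subsection{Convergence for $\lambda\to0$}

For fixed $h$ the quotients $(v_\lambda(\cdot+h)-v_\lambda)/h$ are precompact in $L^2(Q_T)$, by Rellich's theorem. By \eqref{e6.4} they approximate $\partial_tv_\lambda$ as $h\to0$, uniformly in $\lambda$. So along a sequence $\lambda\to0$,
$$
v_\lambda\to v\ \mbox{ weakly in }L^2(0,T;H^1_0(\Omega)),\qquad\partial_tv_\lambda\to v_t\ \mbox{ in }L^2(Q_T)\mbox{ and a.e.}
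$$
Let $\hat g(s)=\max\{g(s),\gamma(s)\}$ for $s\ge0$. For every $K>0$ we have
$$
|\eta_\lambda|\le\hat g(K)+\eta_\lambda\,\partial_tv_\lambda/K.
$$
By \eqref{e6.3} the $\eta_\lambda$ are therefore equi-integrable, and $\eta_\lambda\to\eta:=g(v_t)$ in $L^1(Q_T)$. Thus $v$ is $T$-periodic and
\begin{equation}
\label{e6.5}
\square v=f-\eta-(\bar f-\bar\eta).
\end{equation}
By \eqref{e6.2} and Fatou's lemma, $\eta v_t\in L^1(Q_T)$ and
\begin{equation}
\label{e6.6}
\int_{Q_T}\omega\,\eta\,v_t\le\int_{Q_T}(\omega f-\nabla\omega\cdot\nabla v)\,v_t,\qquad0\le\omega\in C^1(\overline\Omega).
\end{equation}

\subsection{The mean friction}

Hypothesis $(H_3)$ is used only in the next lemma.

\begin{Lemma}
\label{l6.1}
We have $\bar\eta\in H^{-1}(\Omega)$.
\end{Lemma}

{\bf Proof}. Let $p=1+\log\kappa/\log\ell>2$ and $q=p/(p-1)<2$. For $s\ge s_0$ and $\sigma\in\R$ put $X=|\sigma|/s$ and $Y=|g(\sigma)|/\hat g(s)$. If $\ell^n\le X<\ell^{n+1}$ with $n\ge1$, then iteration of $(H_3)$ gives $Y\ge\kappa^n\ge X^{p-1}/\kappa$. If $X\le1$, then $Y\le1$. So in all cases
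\begin{equation}
\label{e6.7}
X^p\le\ell^p+\kappa XY,\qquad Y\le1+XY.
\end{equation}

Extend $v,\eta,f$ by zero outside $\Omega$. Fix $x\in\R^N$ and $0<r\le1$, and denote by $[\,\cdot\,]$ the average over $(0,T)\times B(x,2r)$. Choose $\zeta\in C_c^\infty(B(x,2r))$ with $0\le\zeta\le1$, $\zeta=1$ on $B(x,r)$ and $|\nabla\zeta|\le2/r$. Then \eqref{e6.6} with $\omega=\zeta^p$ gives
\begin{equation}
\label{e6.8}
[\zeta^p\eta v_t]\le[\zeta|v_t|H],\qquad H=|f|+\frac{2p}r\,|\nabla v|.
\end{equation}
Let $\Lambda=\hat g(s_0)+[H^q]^{1/q}$, and choose $s\ge s_0$ with $\hat g(s)=\Lambda$. Define $X,Y$ as above with $\sigma=v_t$. Dividing \eqref{e6.8} by $s\Lambda$, and using H\"older's inequality and \eqref{e6.7}, we find
$$
[\zeta^pXY]\le[\zeta^pX^p]^{1/p}\le\big(\ell^p+\kappa[\zeta^pXY]\big)^{1/p}.
$$
The left hand side is finite, so it is bounded by a constant depending only on $\ell$ and $\kappa$. The second inequality in \eqref{e6.7} then gives $[\zeta^p|\eta|]\le C\Lambda$.

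Let $\mu$ and $b$ be the time averages of $|\eta|$ and of $|f|^q+|\nabla v|^q$. With $\mathcal M$ the Hardy--Littlewood maximal operator, we have shown that for $r\le1$
$$
r^{1-N}\int_{B(x,r)}\mu\le C\big(1+(\mathcal Mb(x))^{1/q}\big).
$$
For $r>1$ the same bound holds because $\mu\in L^1(\R^N)$. Let $\mathcal M_1\mu(x)$ be the supremum of the left hand side over $r>0$. Since $b\in L^{2/q}(\R^N)$ and $2/q>1$, the maximal theorem gives $(\mathcal Mb)^{1/q}\in L^2(\R^N)$. Also $\mathcal M_1\mu(x)\le C|x|^{1-N}$ for large $|x|$, and $N\ge3$. Hence $\mathcal M_1\mu\in L^2(\R^N)$.

Let $I_1$ denote convolution with $|x|^{1-N}$. The inequality of Muckenhoupt and Wheeden \cite{MW} states that $\|I_1\mu\|_{L^2(\R^N)}\le C\|\mathcal M_1\mu\|_{L^2(\R^N)}$ for $\mu\ge0$. For $\psi\in C_c^\infty(\Omega)$ we have $|\psi|\le CI_1|\nabla\psi|$, and so
$$
\Big|\int_\Omega\bar\eta\,\psi\,dx\Big|\le C\int_{\R^N}|\nabla\psi|\,I_1\mu\,dx\le C|\nabla\psi|_2.\qquad\Box
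$$

\subsection{Comparison with an arbitrary solution}

By Lemma \ref{l6.1} there is $\phi\in H^1_0(\Omega)$ with $-\Delta\phi=\bar f-\bar\eta$. The function $U=v+\phi$ is $T$-periodic, $(U,U_t)\in L^2(0,T;\mathcal H)$, and $\square U=f-\eta$ by \eqref{e6.5}. Denote mollification in time, with a nonnegative kernel, by a superscript $\delta$, and put $W=U^\delta$. Then
$$
W\in C^\infty(\R;H^1_0(\Omega)),\qquad\square W=f^\delta-\eta^\delta,\qquad\eta^\delta(t)\in L^1(\Omega)\cap H^{-1}(\Omega).
$$
By Jensen's inequality, \eqref{e1.4}, and \eqref{e6.6} with $\omega=1$,
\begin{equation}
\label{e6.9}
\int_{Q_T}\big(j(W_t)+j^*(\eta^\delta)\big)\le\int_{Q_T}\big(j(v_t)+j^*(\eta)\big)=\int_{Q_T}\eta\,v_t\le\int_{Q_T}f\,v_t.
\end{equation}
By the periodicity of $E_W$,
\begin{equation}
\label{e6.10}
\int_0^T\langle\eta^\delta,W_t\rangle\,dt=\int_{Q_T}f^\delta\,W_t.
\end{equation}

Let first $u$ be a strong solution with some force $\hat f$. For a.e. $t$ the functions $j(u_t)$, $j(W_t)$, $j^*(\eta^\delta)$ are integrable on $\Omega$, and $g(u_t)\in L^1(\Omega)\cap H^{-1}(\Omega)$. Pointwise we have
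$$
g(u_t)(u_t-W_t)\ge j(u_t)-j(W_t),\qquad\eta^\delta u_t\le j(u_t)+j^*(\eta^\delta).
$$
So the theorem of Brezis and Browder yields
$$
\begin{array}{lll}
\ds\frac d{dt}E_{u-W}&=&\langle\hat f-f^\delta-g(u_t)+\eta^\delta,\,u_t-W_t\rangle\\[2mm]
&\le&\ds(\hat f-f^\delta,u_t-W_t)+\int_\Omega\big(j(W_t)+j^*(\eta^\delta)\big)dx-\langle\eta^\delta,W_t\rangle.
\end{array}
$$
Integrating over a period and using \eqref{e6.9} and \eqref{e6.10}, we obtain
$$
E_{u-W}(t+T)-E_{u-W}(t)\le\int_t^{t+T}(\hat f-f^\delta,u_t-W_t)+\int_{Q_T}(f\,v_t-f^\delta\,W_t).
$$
By Definition \ref{d2.1} this inequality extends to any solution $u$ of \eqref{e1.1}, with $\hat f=f$. In that case its right hand side tends to zero with $\delta$.

Let $t_0>0$ be a Lebesgue point of $(U,U_t):\R\to\mathcal H$. Then so is $t_0+nT$ for every $n\in\N$. Letting $\delta\to0$, we see that $n\mapsto E_{u-U}(t_0+nT)$ is nonincreasing. Hence $E_u(t_0+nT)$ is bounded, and by \eqref{e2.2} $E_u$ is bounded on $[0,\infty)$. Theorem \ref{t2.4} is proved. $\Box$

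\begin{thebibliography}{99}

\bibitem{AP} L. Amerio and G. Prouse, {\it Almost-Periodic Functions and Functional Equations}, Van Nostrand Reinhold, New York, 1971.

\bibitem{BDR} V. Barbu, G. Da Prato and M. R\"ockner, Existence of strong solutions for stochastic porous media equation under general monotonicity conditions, {\it Ann. Probab.} {\bf 37} (2009), 428--452.

\bibitem{BH} M. Biroli and A. Haraux, Asymptotic behavior for an almost periodic, strongly dissipative wave equation, {\it J. Differential Equations} {\bf 38} (1980), 422--440.

\bibitem{Br} H. Brezis, {\it Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BB} H. Brezis and F. E. Browder, A property of Sobolev spaces, {\it Comm. Partial Differential Equations} {\bf 4} (1979), 1077--1083.

\bibitem{BP} F. E. Browder and W. V. Petryshyn, The solution by iteration of nonlinear functional equations in Banach spaces, {\it Bull. Amer. Math. Soc.} {\bf 72} (1966), 571--575.

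\bibitem{H1} A. Haraux, {\it Semi-linear Hyperbolic Problems in Bounded Domains}, Mathematical Reports 3, Harwood Academic Publishers, 1987.

\bibitem{H2} A. Haraux, Some simple problems for the next generations, arXiv:1512.06540.

\bibitem{JMR} J.-L. Joly, G. M\'etivier and J. Rauch, Focusing at a point and absorption of nonlinear oscillations, {\it Trans. Amer. Math. Soc.} {\bf 347} (1995), 3921--3969.

\bibitem{LS} J.-L. Lions and W. A. Strauss, Some non-linear evolution equations, {\it Bull. Soc. Math. France} {\bf 93} (1965), 43--96.

\bibitem{MW} B. Muckenhoupt and R. L. Wheeden, Weighted norm inequalities for fractional integrals, {\it Trans. Amer. Math. Soc.} {\bf 192} (1974), 261--274.

\bibitem{Pr1} G. Prodi, Soluzioni periodiche di equazioni a derivate parziali di tipo iperbolico non lineari, {\it Ann. Mat. Pura Appl.} {\bf 42} (1956), 25--49.

\bibitem{Pr2} G. Prodi, Soluzioni periodiche dell'equazione delle onde con termine dissipativo non lineare, {\it Rend. Sem. Mat. Univ. Padova} {\bf 36} (1966), 37--49.

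\bibitem{Pro} G. Prouse, Soluzioni quasi-periodiche dell'equazione non omogenea delle onde con termine dissipativo non lineare, I--IV, {\it Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur.} {\bf 38}--{\bf 39} (1965).

\end{thebibliography}

\end{document}
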